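\documentclass[preprint,amsmath,amssymb]{revtex4}

\newcommand{\n}{\nonumber}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title{On cosmological backreaction beyond its onset}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and Schwarz found that the leading averaged observables of a comoving dust domain are surface terms up to second order, and conjectured that this persists in the nonlinear regime. We prove a quantitative form of the conjecture in full general relativity, for domains whose boundary has positive and nearly Euclidean mean curvature. No background, symmetry or weak interior field is assumed. Inside the domain we require only that irrotational dust stays regular for a time $T$ much longer than the size $L$ of the boundary.

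The proper volume then equals the Euclidean volume enclosed by the isometric image of the boundary, with a relative error of order $(L/T)^2$. The boundary and the conserved mass fix the averaged expansion rate and density and, after a time average, the backreaction and the curvature. The time-averaged backreaction cannot exceed the Newtonian surface term, apart from an error that vanishes with $L/T$. Exact solutions show that the order $(L/T)^2$ is optimal.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

The evidence for accelerated expansion comes from fitting a Friedmann-Lema\^{i}tre-Robertson-Walker (FLRW) model to data gathered in an inhomogeneous Universe. The fitted parameters are averages, and averages of the Einstein equations need not obey the Friedmann equations. For irrotational dust, Buchert~\cite{Buchert} expressed the difference through the kinematical backreaction $\langle Q\rangle_D$ and the averaged spatial curvature $\langle R\rangle_D$ of a comoving domain $D$. His equations do not close, so they leave the size of these terms open.

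In Newtonian gravity the backreaction is exactly a surface term~\cite{BE}, also in the presence of velocity dispersion~\cite{BOB}. Li and Schwarz~\cite{LS,LS2} obtained a relativistic counterpart. To second order around the Einstein-de Sitter model, the leading contributions to the averaged observables are specified on the boundary of $D$. They conjectured that a nonlinear treatment would again yield only functions of surface terms. The question matters in practice, since relativistic averages in our neighborhood are estimated from Newtonian fields~\cite{GBM}.

Two kinds of results go beyond second order. The first kind assumes that the metric is close to a background everywhere. R\"as\"anen~\cite{Rasanen} showed that the averaged expansion rate is the background one plus a boundary term and small corrections, provided the metric perturbations, their first derivatives and the velocities are small. Green and Wald~\cite{GW} constrained the effective stress tensor under a related hypothesis. Whether such hypotheses capture backreaction has been disputed~\cite{Reply}.

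The second kind restricts the form of the solution. Lavinto, R\"as\"anen and Szybka~\cite{LRS} proved that a small regular Szekeres hole in an FLRW model expands on average like the background. They derived the weakness of the field from the absence of singularities, using the explicit solution.

In this paper we remove both restrictions. Our hypotheses concern the boundary of $D$ and the lifetime of the dust flow, and nothing else in the interior. We describe the boundary by its isometric embedding in Euclidean space. Korzy\'nski~\cite{Korz} introduced this device to \emph{define} a coarse-grained expansion, and showed that it reduces to the local one as the domain shrinks to a point. We show that it also gives Buchert's volume average on finite domains, with an error bound that is uniform over all regular interiors.

One of our tools is Reilly's formula~\cite{Reilly} for the harmonic extension of the embedding, which gives rigidity theorems when the Ricci curvature is nonnegative~\cite{HW,MW}. Related stability theorems for small mass assume a lower Ricci bound~\cite{KKL} or discard part of the manifold~\cite{DS}. We have no pointwise Ricci bound and must keep the entire volume. The new ingredient is that the lifetime of the dust controls the \emph{time average} of the Ricci tensor well enough to replace such a bound.

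The plan is as follows. Sections~\ref{sec:local} and~\ref{sec:domains} collect the local and averaged equations and state the results. Section~\ref{sec:size} bounds the size of the interior, and Section~\ref{sec:slice} derives two identities on a single slice. In Section~\ref{sec:averaged} we obtain the averaged observables, and in Section~\ref{sec:newton} we compare the backreaction with its Newtonian value. Section~\ref{sec:examples} treats the perturbative limit and exact solutions, and Section~\ref{sec:concl} concludes.

Latin indices are spatial, a dot denotes $\partial_t$, and $c=1$.

\section{Kinematics and dynamics of irrotational dust} \label{sec:local}

In comoving synchronous coordinates the line element is
\begin{equation}
\dd s^2=-\dd t^2+g_{ij}(t,{\bf x})\,\dd x^i\dd x^j .\n
\end{equation}
We write $K$ for the expansion tensor $\theta^i_j=\frac12g^{ik}\dot g_{kj}$, so that $\theta=\tr K$ and $|K|^2=\frac13\theta^2+2\sigma^2$. The volume element $J=\sqrt{\det g_{ij}}$ obeys $\dot J=\theta J$. We allow a cosmological constant and abbreviate $\mu\equiv4\pi G\rho\ge0$. The energy constraint, the evolution equation and the Raychaudhuri equation are
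\begin{align}
R&=|K|^2-\theta^2+4\mu+2\Lambda, \label{ham}\\
R^i_j&=-J^{-1}\partial_t(J\theta^i_j)+(\mu+\Lambda)\delta^i_j, \label{evol}\\
\dot\theta&=-|K|^2-\mu+\Lambda, \label{ray}
\end{align}
where $R^i_j$ is the spatial Ricci tensor.

\section{Finite domains and their boundaries} \label{sec:domains}

\subsection{Averaged equations}

Let $D$ be a compact, connected, orientable comoving domain with smooth connected boundary $\Sigma$. Its topology is otherwise arbitrary. The symbols $\int$ and $\oint$ without a measure denote proper integrals over $D$ and $\Sigma$ at fixed time. With $V_D=\int1$, $a_D\propto V_D^{1/3}$ and $H_D=\dot a_D/a_D$, the Buchert equations~\cite{Buchert} read
\begin{align}
\langle Q\rangle_D&=3\frac{\ddot a_D}{a_D}+\frac{4\pi GM}{V_D}-\Lambda, \label{b1}\\
\langle R\rangle_D&=\frac{16\pi GM}{V_D}+2\Lambda-6H_D^2-\langle Q\rangle_D . \label{b2}
\end{align}
The rest mass $M=\int\rho$ is constant, and $\langle\rho\rangle_D=M/V_D$.

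We also need an average over time, for which we use a triangular window,
\begin{equation}
[O]_\tau(t)\equiv\frac1{\tau^2}\int_{-\tau}^{\tau}(\tau-|s|)\,O(t+s)\,\dd s .\n
\end{equation}

\subsection{Surface terms}

Let $X(t,\cdot):\Sigma\to\mathbb R^3$ be a smooth family of isometric embeddings of the boundary. For positive Gauss curvature the embedding exists and is unique up to Euclidean isometries~\cite{Nirenberg,Korz}. Let $n$ and $k$ be the outward normal and the mean curvature of $\Sigma$ in $D$, with $k=2/r$ for a Euclidean ball. Let $\nu$ and $k_0$ be the same quantities for the image in $\mathbb R^3$. The image encloses the volume
\begin{equation}
V_\Sigma\equiv\frac13\oint X\cdot\nu .\n
\end{equation}
We define $a_\Sigma$, $H_\Sigma$, $Q_\Sigma$ and $R_\Sigma$ by replacing $V_D$ with $V_\Sigma$ in the formulae for $a_D$, $H_D$, $\langle Q\rangle_D$ and $\langle R\rangle_D$. They depend only on the induced metric of $\Sigma$ and, for the last two, on the constants $M$ and $\Lambda$.

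With $v\equiv\dot X$ we have $\dot V_\Sigma=\oint v\cdot\nu$ and
\begin{equation}
\ddot V_\Sigma=\Phi+\oint\left[(v\cdot\nu)\,{\rm div}_\Sigma v-\nu\cdot(v^{\top}\!\cdot\nabla)v\right],\qquad
\Phi\equiv\oint\ddot X\cdot\nu, \label{Vddot}
\end{equation}
where $\top$ denotes the tangential part. The Newtonian backreaction~\cite{BE} of this boundary motion is
\begin{equation}
Q_{\rm N}\equiv\frac1{V_\Sigma}\oint\left[(v\cdot\nu)\,{\rm div}_\Sigma v-\nu\cdot(v^{\top}\!\cdot\nabla)v\right]-6H_\Sigma^2 .\n
\end{equation}
Since $3\ddot a_\Sigma/a_\Sigma=\ddot V_\Sigma/V_\Sigma-6H_\Sigma^2$,
\begin{equation}
Q_\Sigma=Q_{\rm N}+\frac{\Phi+4\pi GM-\Lambda V_\Sigma}{V_\Sigma}. \label{QN}
\end{equation}
In Newtonian gravity the last term vanishes by Gauss's law.

\subsection{Assumptions and results}

Fix a time interval $I$, a length $L$, a time $T$ and a number $b\ge1$, and set $\eps\equiv L/T$. Our only assumption on the interior is the following.
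\begin{enumerate}
\item[(A)] The solution is smooth on $D$ at all times within $T$ of $I$, and $|\Lambda|\le b/T^2$.
\end{enumerate}
On the boundary we assume, for $t\in I$ and $p,q\in\Sigma$:
\begin{enumerate}
\item[(B1)] Shape: $|X|\le L$, $\ \oint1\le bL^2$, $\ V_\Sigma\ge L^3/b$, and $|\nu(p)-\nu(q)|\le b|X(p)-X(q)|/L$.
\item[(B2)] Motion: $|v|\le bL/T$, $\ |\dot v|\le bL/T^2$, and $|v(p)-v(q)|\le b|X(p)-X(q)|/T$.
\item[(B3)] Curvature: $1/(bL)\le k\le b/L$, and $\oint|k-k_0|\le bL^3/T^2$.
\end{enumerate}
Thus the boundary has size $L$ and changes on the time scale $T$. The last condition bounds the integrand of the Brown-York mass~\cite{BY} by the amount that a density $1/(GT^2)$ would produce. Some condition on $k$ is needed, because a small sphere in a closed universe bounds a large region as well as a small one. None of the conditions requires small perturbations, and $T$ may be much shorter than the Hubble time.

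Throughout, $C$ and the constants implied by $\lesssim$ and $O(\cdot)$ depend only on $b$. We assume that $\eps$ is below a threshold that also depends only on $b$. Let $I'$ be $I$ with a piece of length $CL\ln(1/\eps)$ removed at each end.

\medskip
\noindent{\bf Theorem 1.} {\it Under {\rm(A)} and {\rm(B1)--(B3)}, at every $t\in I'$,
\begin{equation}
\left|\frac{V_D}{V_\Sigma}-1\right|\le C\eps^2,\qquad |H_D-H_\Sigma|\le\frac{C\eps}{T}. \label{T1a}
\end{equation}
If $L\le\tau\le T$ and $[t-2\tau,t+2\tau]\subset I'$, then
\begin{equation}
\big|[H_D-H_\Sigma]_\tau\big|\le\frac{C\eps^2}{\tau},\qquad
\big|[\langle Q\rangle_D-Q_\Sigma]_\tau\big|+\big|[\langle R\rangle_D-R_\Sigma]_\tau\big|\le\frac{C\eps^2}{\tau^2}. \label{T1b}
\end{equation}}

\noindent{\bf Theorem 2.} {\it Under the same assumptions, and for the same $t$ and $\tau$,
\begin{equation}
[\langle Q\rangle_D]_\tau\le[Q_{\rm N}]_\tau+\frac C{T^2}\left(\frac L\tau\right)^{1/3}. \label{T2}
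\end{equation}}

The natural size of $\langle Q\rangle_D$ and $\langle R\rangle_D$ is $1/T^2$. The relative error in (\ref{T1b}) is therefore $(L/\tau)^2$, which is small once the window spans many light-crossing times. The effective density and pressure of~\cite{LS} are linear in $\langle\rho\rangle_D$, $\langle Q\rangle_D$ and $\langle R\rangle_D$, so they are covered too.

In the proofs (Sections~\ref{sec:size}--\ref{sec:newton}) we set $L=1$ and $T=1/\eps$.

\section{Size of the interior} \label{sec:size}

A small boundary could in principle hide a large region behind a neck. We first show that regular dust does not allow this.

\subsection{Bounds along a worldline}

By (\ref{ray}), $\dot\theta\le-\theta^2/3+b\eps^2$. Once $\theta^2\ge6b\eps^2$ we have $\dot\theta\le-\theta^2/6$. Then $\theta$ diverges within a time $6/|\theta|$, to the past if it is positive and to the future if it is negative. Assumption (A) thus bounds $\theta$ on $I$, and we can integrate (\ref{ray}). Along every worldline,
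\begin{equation}
|\theta|\lesssim\eps,\qquad \int_{t_1}^{t_2}(|K|^2+\mu)\,\dd t\lesssim\eps
\qquad(t_1,t_2\in I,\ \ 0\le t_2-t_1\le1/\eps). \label{world}
\end{equation}
Over a time $\delta\le1/\eps$, volumes therefore change by a factor $1+O(\eps\delta)$. By the Cauchy-Schwarz inequality, lengths change by a factor $1+O(\sqrt{\eps\delta})$.

\subsection{Depth of the domain}

We adapt the Riemannian comparison argument for mean convex boundaries~\cite{HK,Kasue}, using timelike geodesics in place of spatial ones.

Let $N=300b$, and shift time so that the slice of interest is $t=0$, with $[-N,N]\subset I$. For small $\eps$, lengths in this interval differ from those at $t=0$ by at most a factor $1.1$. Call $\Sigma\times[-N,N]$ the wall. For an event in $D\times[-N,N]$ define
\begin{equation}
\phi\equiv\max\,(\sqrt2\,t_{\rm i}+\ell).\n
\end{equation}
The maximum is over causal curves that leave the wall at some time $t_{\rm i}$ and reach the event after a proper time $\ell$. It is attained whenever such a curve exists, by compactness and the upper semicontinuity of proper time.

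Since $\ell\le t-t_{\rm i}$, we have $\phi\le\sqrt2\,t$. For the same reason, discarding the part of a curve before its last contact with the wall raises its value. A maximizer thus touches the wall only at its start. Nothing is gained by leaving $D$ in a smooth synchronous extension of the metric, so maximizers may be varied freely.

Consider an event with $0\le t\le N$ on a worldline whose distance $d$ from $\Sigma$ at $t=0$ satisfies $0<d\le N/3$. Traversing a shortest path uniformly in the time $1.1\sqrt2\,d$ gives
\begin{equation}
\sqrt2\,t-1.1\,d\le\phi\le\sqrt2\,t. \label{phibound}
\end{equation}
A maximizer of duration $s=t-t_{\rm i}$ hence obeys $\sqrt2\,s-\ell\le1.1\,d$. With $\ell\le s$ this gives $s<3d$, so $t_{\rm i}>-N$. With $s\ge d/1.1$ it gives $\ell\ge d/6$. The maximizer is therefore a timelike geodesic. Varying its starting point along the wall fixes its initial four-velocity,
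\begin{equation}
U=\sqrt2\,\partial_t-n .\n
\end{equation}

The geodesics with this initial velocity form a congruence orthogonal to the level surfaces of $\sqrt2\,t_{\rm i}+\ell$. Let $\Theta$ be its expansion. On the wall, the plane spanned by $\partial_t$ and $n$ does not contribute to $\Theta$. Indeed, $\nabla_UU=0$, while $\nabla_{\partial_t}U=-\nabla_{\partial_t}n$ is orthogonal to both $n$ and $\partial_t$. By (B2) and (B3), the tangential directions give
\begin{equation}
\Theta|_{\ell=0}=\sqrt2\,{\rm div}_\Sigma v-k\le-\frac1{2b}.\n
\end{equation}
For dust the spacetime Ricci tensor satisfies ${\rm Ric}(U,U)\ge-\Lambda$. For small $\eps$, it follows that
\begin{equation}
\frac{\dd\Theta}{\dd\ell}\le-\frac{\Theta^2}3+\Lambda\le-\frac{\Theta^2}6,\qquad \Theta\le-\frac1{2b}, \label{focus}
\end{equation}
and a focal point occurs at $\ell\le12b$.

A maximizer also maximizes, locally, the proper time from the level surfaces. It cannot do so beyond a focal point~\cite{HE}. Hence $d\le6\ell\le72b$ whenever $d\le N/3=100b$. As $D$ is connected, $d\le72b$ throughout $D$.

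\subsection{Poincar\'e inequality}

Maximizers from different points of the wall can meet only where both cease to maximize, since otherwise a corner could be rounded. Each geodesic has at most one such end point, so these events have zero four-volume. Apart from them, the maximizers cover the interior of $D\times[0,N]$ exactly once. The four-volume element is $\mathcal J\,\dd\ell\,\dd t_{\rm i}\,\dd A$, where $\mathcal J=1$ on the wall and $\dd\mathcal J/\dd\ell\le-\mathcal J/(2b)$ by (\ref{focus}).

Let $w({\bf x})\ge0$, and let $\chi(t)=\sin^2(\pi t/N)$ on $[0,N]$ and zero elsewhere. We multiply the inequality for $\mathcal J$ by $\chi w$ and integrate by parts along each maximizer. The term at its end has the favorable sign. Since the spatial part of $U$ is shorter than $U^0$,
\begin{equation}
\frac1{2b}\int\!\dd t\,\chi\int w\le\int\!\dd t\,\chi\oint w+\int\!\dd t\int U^0\left(|\dot\chi|w+\chi|\nabla w|\right).\n
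\end{equation}

The boost $U^0$ need not be bounded, but its time integral is. The function $\phi$ increases along each worldline. Moving the end point of a maximizer shows that $\dot\phi\ge U^0$ wherever $\dot\phi$ exists. By (\ref{phibound}), $\int_0^NU^0\dd t\le2N$ on almost every worldline. In terms of the metric at $t=0$ we obtain
\begin{equation}
\frac N{8b}\int w\le N\oint w+4\pi\int w+4N\int|\nabla w| .\n
\end{equation}
As $N/(8b)>4\pi$, the middle term on the right can be absorbed. Taking $w=1$ and $w=\psi^2$, we find
\begin{equation}
V_D\lesssim1,\qquad \int\psi^2\lesssim\int|\nabla\psi|^2+\oint\psi^2 \label{poinc}
\end{equation}
for every Lipschitz function $\psi$. This holds on every slice at least $N$ away from the ends of $I$, and we work only with such slices from now on.

\section{Harmonic extension of the boundary} \label{sec:slice}

\subsection{Definitions}

On each slice let $f:D\to\mathbb R^3$ solve $\Delta f=0$ with $f|_\Sigma=X$. It is smooth in space and time, and $|f|\le1$ by the maximum principle. We do not need $f$ to be invertible.

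In an oriented orthonormal frame its derivative is a $3\times3$ matrix $F$. We set
\begin{equation}
e\equiv|F|^2,\qquad P\equiv F^{\rm T}F-1,\qquad u\equiv{\rm dist}(F,SO(3)),\qquad y\equiv\partial_nf-\nu,\n
\end{equation}
where $y$ is defined on $\Sigma$, and the orientation is chosen so that $F$ is a rotation where $y=0$. The failure of $f$ to be an isometry is measured by
\begin{equation}
\cE\equiv\int|\nabla^2f|^2+\oint|y|^2 .\n
\end{equation}
We have $|P|\le2u+u^2$, $e\le6+2u^2$ and $|\nabla u|\le|\nabla^2f|$, and $u\le|y|$ on $\Sigma$. Green's formula gives
\begin{equation}
\int e=\oint X\cdot\partial_nf=3V_\Sigma+\oint X\cdot y . \label{green}
\end{equation}
By (\ref{poinc}), $\int u^2\lesssim\cE$. By (\ref{green}) and $u^2\le2e+6$, also $\int u^2\lesssim1+\cE^{1/2}$. Together these give
\begin{equation}
\int u^2\lesssim\cE,\qquad\int u^2\lesssim\cE^{3/4}. \label{ubound}
\end{equation}

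To deal with regions where $F$ is large, let $\zeta$ be a fixed smooth cutoff function of $u$, equal to $1$ for $u\le1/20$ and to $0$ for $u\ge1/10$. On its support $F$ is bounded. Where $\zeta\ne1$ we have $1\lesssim u$. Hence
\begin{equation}
\int(1-\zeta)(1+e)+\oint(1-\zeta)(1+|y|)+\int|\nabla\zeta|\left(1+|\nabla^2f|\right)\lesssim\cE . \label{cut}
\end{equation}

By Stokes' theorem, $V_\Sigma=\int\det F$. Another integration by parts gives
\begin{equation}
\int(1-\zeta)\det F=\int_\Sigma(1-\zeta)f^1\,\dd f^2\wedge\dd f^3+\int_Df^1\,\dd\zeta\wedge\dd f^2\wedge\dd f^3=O(\cE). \label{detcut}
\end{equation}
On the support of $\zeta$, $\det F=1+\frac12(e-3)+O(u^2)$. Therefore
\begin{equation}
V_\Sigma-V_D=\frac12\int(e-3)+O(\cE). \label{vol1}
\end{equation}

\subsection{Reilly's formula}

Bochner's identity for the three components of $f$ is
\begin{equation}
\tfrac12\Delta e=|\nabla^2f|^2+\cR,\qquad \cR\equiv R^{ij}\partial_if\cdot\partial_jf=R+R^i_jP^j_i . \label{boch}
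\end{equation}
On $\Sigma$ let $A,B$ label an orthonormal tangent frame, and let $k_{AB}$ be the second fundamental form in $D$. From $\Delta f=0$ and $\Delta_\Sigma X=-k_0\nu$ we obtain
\begin{equation}
\nabla_n\nabla_nf=k_0\nu-k\,\partial_nf,\qquad \nabla_A\nabla_nf=\partial_A(\partial_nf)-k_{AB}\partial_BX .\n
\end{equation}
Contracting with $\partial_nf$ and $\partial_AX$, respectively, gives
\begin{equation}
\tfrac12\partial_ne={\rm div}_\Sigma y^{\top}+2(k_0-k)(1+y\cdot\nu)-k|y|^2, \label{dne}
\end{equation}
where $y^\top_A=y\cdot\partial_AX$. Integrating (\ref{boch}) yields Reilly's formula,
\begin{equation}
\int|\nabla^2f|^2+\oint k|y|^2=-\int\cR+2\oint(k_0-k)(1+y\cdot\nu).\n
\end{equation}
We have $2|k_0-k||y|\le\frac12k|y|^2+2(k_0-k)^2/k$, and $(k_0-k)^2/k\lesssim|k_0-k|$ by (B1) and (B3). It follows that
\begin{equation}
C^{-1}\cE\le C\eps^2-\int\cR . \label{reilly}
\end{equation}

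\subsection{A formula for the volume}

Estimating (\ref{vol1}) directly would give an error $\cE^{1/2}$. To gain a power, we integrate (\ref{boch}) with the weight $\omega\equiv\zeta\lambda$, where $\lambda\equiv\frac12|f|^2$ obeys $\Delta\lambda=e$. This gives
\begin{equation}
\int\omega\cR=-\frac12\int\nabla\omega\cdot\nabla e+\frac12\oint\omega\,\partial_ne+O(\cE). \label{weighted}
\end{equation}

By (\ref{cut}), $\nabla\omega\cdot\nabla e$ may be replaced by $\nabla\lambda\cdot\nabla[\zeta(e-3)]$. On $\Sigma$ we have $e-3=2y\cdot\nu+|y|^2$. Up to $O(\cE)$, the first term in (\ref{weighted}) is then
\begin{equation}
\frac12\int\zeta e(e-3)-\frac12\oint\zeta(e-3)X\cdot\partial_nf=\frac32\int(e-3)-\oint(X\cdot\nu)(y\cdot\nu)+O(\cE).\n
\end{equation}
By (\ref{dne}), the second term is
\begin{equation}
-\oint X^\top\!\cdot y^\top-\oint\lambda\,y^\top\!\cdot\nabla\zeta+O(\cE+\eps^2).\n
\end{equation}

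The integral with $\nabla\zeta$ contains second derivatives of $f$ on $\Sigma$, which $\cE$ does not control. We convert it to a volume integral. Using (B1), extend $\nu$ to a Lipschitz field on $\mathbb R^3$, and define
\begin{equation}
\xi\equiv F^{\rm T}\nu(f),\qquad B^{ij}\equiv\lambda\,\frac{\xi^i(P\xi)^j-\xi^j(P\xi)^i}{\max(|\xi|^2,1/2)} .\n
\end{equation}
On $\Sigma$, $\xi$ is parallel to $n$, and the tangential part of $Pn$ is $y^\top$. Moreover $|\xi|\ge9/10$ on the part of $\Sigma$ in the support of $\zeta$, so $n_iB^{ij}=\lambda y^{\top j}$ there. On the support of $\zeta$ we also have $|\nabla B|\lesssim1+|\nabla^2f|$. The antisymmetry of $B$ and (\ref{cut}) now give
\begin{equation}
\oint\lambda\,y^\top\!\cdot\nabla\zeta=\int\nabla_iB^{ij}\,\nabla_j\zeta=O(\cE).\n
\end{equation}

The remaining surface terms add up to $-\oint X\cdot y$, which is known from (\ref{green}). Thus
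\begin{equation}
\int\omega\cR=\frac12\int(e-3)+3(V_\Sigma-V_D)+O(\cE+\eps^2).\n
\end{equation}
With (\ref{vol1}) we arrive at
\begin{equation}
h\equiv V_D-V_\Sigma=-\frac14\int\omega\cR+O(\cE+\eps^2). \label{vol2}
\end{equation}
Both $\cE$ and the volume defect $h$ are now controlled by integrals of the Ricci tensor.

\section{Averaged observables in the nonlinear regime} \label{sec:averaged}

\subsection{Time average of the Ricci tensor}

For a tensor $S^j_i$ with compact support in time, (\ref{evol}) gives
\begin{equation}
\int\!\dd t\int R^i_jS^j_i=\int\!\dd t\int\left[\theta^i_j\dot S^j_i+(\mu+\Lambda)S^i_i\right]. \label{ricci}
\end{equation}
We will take $S$ proportional to $P$, so we need the time derivative of $f$.

Differentiating the weak form of $\Delta f=0$, we find
\begin{equation}
\int\left[\nabla\dot f+(\theta-2K)\nabla f\right]\cdot\nabla\psi=0\qquad\text{if }\psi|_\Sigma=0 .\n
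\end{equation}
By (B2), $v$ extends to a field on $\mathbb R^3$ with Lipschitz constant $O(\eps)$. The choice $\psi=\dot f-v(f)$ gives $\int|\nabla\dot f|^2\lesssim\int(|K|^2+\eps^2)e$. Define
\begin{equation}
m\equiv|\nabla\dot f|+|K||F|,\qquad A(t)\equiv\int(|K|^2+\mu).\n
\end{equation}
Then $|\dot u|\le m$ and $|\dot P^j_i|\lesssim|F|m$. Using (\ref{poinc}) for $\dot f$, we obtain
\begin{equation}
\int\big(m^2+|\dot f|^2\big)\lesssim\eps^2+A+\eps^2\cE+\int|K|^2u^2 . \label{mbound}
\end{equation}

Fix a time $t_0$. Let $\chi$ now be the fourth power of a smooth cutoff that equals $1$ for $|t-t_0|\le1$ and vanishes for $|t-t_0|\ge2$, so that $|\dot\chi|\lesssim\chi^{3/4}$. Set
\begin{align}
\alpha&\equiv\eps^2+\int_{t_0-2}^{t_0+2}A\,\dd t, & E&\equiv\int\!\dd t\,\chi^2\cE,\n\\
Y&\equiv\int\!\dd t\,\chi^2\int\big(m^2+|\dot f|^2\big), & Z&\equiv\int\!\dd t\,\chi^2\int(|K|^2+\mu)u^2 .\n
\end{align}
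The second bound in (\ref{ubound}) and H\"older's inequality give
\begin{equation}
\int\!\dd t\,\big(\chi|\dot\chi|+\dot\chi^2\big)\int u^2\lesssim\int\!\dd t\,(\chi^2\cE)^{3/4}\lesssim E^{3/4}. \label{edge}
\end{equation}

The term $Z$ would be dangerous if shear or matter could concentrate where $u$ is large. But (\ref{world}) holds on each worldline separately. Hence
\begin{equation}
Z\lesssim\eps\int\sup_t(\chi^2u^2)\lesssim\eps\int\!\dd t\int\big(\chi|\dot\chi|u^2+\chi^2um\big)\lesssim\eps\big(E^{3/4}+E+Y\big).\n
\end{equation}
From (\ref{mbound}) we have $Y\lesssim\alpha+\eps^2E+Z$. For small $\eps$ these two inequalities combine to
\begin{equation}
Z\lesssim\eps\big(\alpha+E^{3/4}+E\big),\qquad Y\lesssim\alpha+\eps\big(E^{3/4}+E\big). \label{YZ}
\end{equation}

We now multiply (\ref{reilly}) by $\chi^2$ and integrate over time. The scalar part of $\cR$ obeys $-\int R\le C\eps^2$, by (\ref{ham}) and (\ref{world}). For the rest we use (\ref{ricci}) with $S=\chi^2P$. Three terms arise, and their spacetime integrals are bounded as follows:
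\begin{align}
\chi^2|K||\dot P|&:\quad Y,\n\\
\chi|\dot\chi||K|(2u+u^2)&:\quad(\alpha E)^{1/2}+Z^{1/2}E^{3/8},\n\\
\chi^2(\mu+|\Lambda|)(1+u^2)&:\quad\alpha+Z+\eps^2E .\n
\end{align}
The second line uses the Cauchy-Schwarz inequality and (\ref{edge}). We note that $Z^{1/2}E^{3/8}\le\eps^{-1/2}Z+\eps^{1/2}E^{3/4}$ and $\eps^{1/2}\le\alpha^{1/4}$. With (\ref{YZ}),
\begin{equation}
E\lesssim\alpha+(\alpha E)^{1/2}+\alpha^{1/4}E^{3/4}+\eps^{1/2}E .\n
\end{equation}
Young's inequality absorbs all terms containing $E$, and we conclude that
\begin{equation}
E+Y\lesssim\alpha . \label{EY}
\end{equation}

Next, fix a smooth even function $\eta\ge0$ with unit integral and support in $[-1,1]$. We average (\ref{vol2}) with $\eta(t-t_0)$. By (\ref{ham}), $|\int\omega R|\lesssim A+\eps^2$. For the rest we use (\ref{ricci}) with $S=\eta\omega P$. Because of the cutoff, $|\omega P|\lesssim u$ and $|\partial_t(\omega P)|\lesssim m+|\dot f|$. The result is bounded by $\alpha+E+(\alpha E)^{1/2}+(\alpha Y)^{1/2}$, so the convolution $h_\eta\equiv\eta*h$ satisfies
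\begin{equation}
|h_\eta(t_0)|\lesssim\alpha . \label{heta}
\end{equation}

\subsection{Volume and expansion rate}

So far (\ref{world}) gives only $\alpha\lesssim\eps$, which would allow a short burst of large shear. Such a burst would decelerate the volume, whereas by (\ref{heta}) the volume must follow the boundary. This allows us to improve the bound.

From (\ref{Vddot}) and (B2), $|\ddot V_\Sigma|\lesssim\eps^2$. From (\ref{ray}), $\ddot V_D=\int(\theta^2+\Lambda)-A$. Hence
\begin{equation}
\ddot h=-A+O(\eps^2). \label{hddot}
\end{equation}
For $\delta>2$ we have $h_\eta(t+\delta)+h_\eta(t-\delta)-2h_\eta(t)=\delta^2[\eta*\ddot h]_\delta$. The kernel of the right side is nonnegative, and it is at least $\delta-2$ on $[t-1,t+1]$. Since $A\ge0$,
\begin{equation}
(\delta-2)\int_{t-1}^{t+1}A\,\dd t'\le4\max_{|s|\le\delta}|h_\eta(t+s)|+C\delta^2\eps^2 .\n
\end{equation}

Let $\beta(r)$ be the supremum of $\int_{t-1}^{t+1}A\,\dd t'$ over times at least $r$ away from the ends of $I$. For $r\ge N+2$, (\ref{heta}) gives
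\begin{equation}
\beta(r+\delta+1)\le\frac{C}{\delta-2}\left[\beta(r)+\delta^2\eps^2\right].\n
\end{equation}
We fix $\delta$ so that the prefactor is at most $1/2$. Starting from $\beta(N+2)\lesssim\eps$ and iterating $\lceil\log_2(1/\eps)\rceil$ times, we reach $\beta\lesssim\eps^2$. With (\ref{EY}) and (\ref{heta}), this proves
\begin{equation}
\int_{t-2}^{t+2}(A+\cE)\,\dd t'\lesssim\eps^2,\qquad|h_\eta|\lesssim\eps^2 \label{final}
\end{equation}
for $t$ within a distance $2$ of $I'$, once the constant in the definition of $I'$ is large enough. In particular $GM\lesssim\eps^2$.

By (\ref{hddot}) and (\ref{final}), $h$ differs from its tangent line at $t$ by $O(\eps^2)$ on $[t-1,t+2]$. Convolution with $\eta$ leaves a linear function unchanged. Evaluating $h_\eta$ at $t$ and at $t+1$ therefore gives
\begin{equation}
|h|+|\dot h|\lesssim\eps^2 . \label{hfinal}
\end{equation}
Since $V_\Sigma\ge1/b$, this is (\ref{T1a}) in units with $L=1$.

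\subsection{Backreaction and spatial curvature}

Let $x\equiv\ln(a_D/a_\Sigma)$, so that $|x|+|\dot x|\lesssim\eps^2$. Then
\begin{equation}
H_D-H_\Sigma=\dot x,\qquad H_D^2-H_\Sigma^2=2H_\Sigma\dot x+\dot x^2,\qquad
\frac{\ddot a_D}{a_D}-\frac{\ddot a_\Sigma}{a_\Sigma}=\ddot x+2H_\Sigma\dot x+\dot x^2 .\n
\end{equation}
We integrate by parts against the window, using $|H_\Sigma|\lesssim\eps\le1/\tau$ and $|\dot H_\Sigma|\lesssim\eps^2$. This gives $[\dot x]_\tau=O(\eps^2/\tau)$, while $[\ddot x]_\tau$ and $[H_\Sigma\dot x]_\tau$ are $O(\eps^2/\tau^2)$. The terms $\dot x^2$ and $GM(V_D^{-1}-V_\Sigma^{-1})$ are $O(\eps^4)$, which is no larger. Inserting this in (\ref{b1}) and (\ref{b2}) yields (\ref{T1b}) and completes the proof of Theorem 1.

\section{Comparison with Newtonian backreaction} \label{sec:newton}

Theorem 1 ties the domain to its boundary, but it does not yet say whether the boundary can accelerate. By (\ref{QN}), we need one half of Gauss's law, namely an upper bound on $\Phi+4\pi GM-\Lambda V_\Sigma$. We obtain it by comparing three slices.

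\subsection{Volume enclosed by midpoints}

Let $\delta=\tau^{1/3}$, so that $\delta\ge1$ and $\eps\delta\le\eps^{2/3}$. A subscript $\pm$ refers to the times $t\pm\delta$, and integrals over $D$ refer to time $t$ unless indicated. Put $\bar f=\frac12(f_++f_-)$, with derivative $\bar F$ in an orthonormal frame at time $t$.

The signed volume $\bar V\equiv\int\det\bar F$ depends only on the boundary value $\bar X=X+\frac12\delta^2[\ddot X]_\delta$, and is cubic in it. By (B2), $\bar X-X$ is $O(\eps^2\delta^2)$ and its gradient is $O(\eps\delta)$. Expanding in this difference, we find
\begin{equation}
\bar V=V_\Sigma+\tfrac12\delta^2[\Phi]_\delta+O(\eps^3\delta^3). \label{mid1}
\end{equation}
The integration by parts in (\ref{detcut}), applied to $\bar f$ with the cutoff $\zeta_+\zeta_-$, gives
\begin{equation}
\bar V=\int\zeta_+\zeta_-\det\bar F+O(\cE_++\cE_-). \label{mid2}
\end{equation}

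\subsection{Bound on the determinant}

Let $S_\pm$ be the positive square root of $g(t\pm\delta)$ in an orthonormal frame at time $t$. Then $\bar F=\frac12(F_+S_++F_-S_-)$. On each worldline define
\begin{equation}
\Gamma\equiv\int_{-\delta}^\delta(|K|^2+\mu+|\Lambda|)\,\dd s,\qquad z\equiv\tfrac12(\tr S_++\tr S_-)-3,\n
\end{equation}
where integrands are evaluated at $t+s$. By (\ref{world}) and (\ref{final}), $\Gamma\lesssim\eps$ and $\int\Gamma\lesssim\eps^2\delta$.

Integrating $\dot g_{ij}=2\theta_{ij}$ and integrating (\ref{ray}) twice, we obtain
\begin{align}
|S_\pm-1|^2&\le\big(1+C\sqrt{\eps\delta}\big)\,\delta\left|\int_0^{\pm\delta}|K|^2\dd s\right|,\n\\
\ln\det S_++\ln\det S_-&=-\int_{-\delta}^\delta(\delta-|s|)(|K|^2+\mu-\Lambda)\,\dd s .\n
\end{align}
For $S$ near $1$ we have $0\le\tr S-3-\ln\det S\le\frac12(1+C|S-1|)|S-1|^2$. Therefore $|z|\lesssim\delta\Gamma$, and
\begin{equation}
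z\le\frac12\int_{-\delta}^\delta\left[\Big(|s|-\frac\delta2\Big)|K|^2-(\delta-|s|)(\mu-\Lambda)\right]\dd s+C\sqrt{\eps\delta}\;\delta\Gamma . \label{zbound}
\end{equation}

Let $\|\cdot\|_*$ denote the sum of the singular values. It is a norm, and $\det\bar F\le(\|\bar F\|_*/3)^3$. The Cauchy-Schwarz inequality for matrices gives
\begin{equation}
\|FS\|_*\le|FS^{1/2}|\,|S^{1/2}|\le\tr S+\tfrac12\tr(PS).\n
\end{equation}
On the support of $\zeta_+\zeta_-$ it follows that
\begin{equation}
\|\bar F\|_*\le3+z+\tfrac14(e_++e_--6)+C(u_++u_-)\sqrt{\delta\Gamma}.\n
\end{equation}
All terms are bounded there, so
\begin{equation}
\det\bar F\le1+z+\tfrac14(e_++e_--6)+C\left[(u_++u_-)\sqrt{\delta\Gamma}+u_+^2+u_-^2+\delta^2\Gamma^2\right]. \label{detbound}
\end{equation}

We insert this in (\ref{mid2}) and treat the terms in turn.
\begin{enumerate}
\item Removing the cutoff from $1+z$ costs $O(\cE_++\cE_-)$, and $\int1=V_\Sigma+O(\eps^2)$.
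\item On its own slice, $e_\pm-3$ integrates to $O(\eps^2+\cE_\pm)$, by (\ref{vol1}) and (\ref{hfinal}). The cutoff and the change of volume element add $O(\cE_++\cE_-+\eps\delta\,\cE_\pm^{1/2})$.
\item The bracket in (\ref{detbound}) integrates to $O(\eps\delta\,\cE_+^{1/2}+\eps\delta\,\cE_-^{1/2}+\cE_++\cE_-+\eps^3\delta^3)$.
\item In the integral of (\ref{zbound}), replacing the volume element at $t$ by that at $t+s$ costs $O(\eps^3\delta^3)$. The last term of (\ref{zbound}) contributes $O((\eps\delta)^{5/2})$.
\end{enumerate}
Write $A_K\equiv\int|K|^2$. Comparing with (\ref{mid1}) and dividing by $\delta^2/2$, we obtain
\begin{equation}
[\Phi]_\delta+4\pi GM-\Lambda V_\Sigma\le\frac1{\delta^2}\int_{-\delta}^\delta\Big(|s|-\frac\delta2\Big)A_K(t+s)\,\dd s
+C\left(\frac{\eps^2+\cE_++\cE_-}{\delta}+\eps^2\sqrt{\eps\delta}\right). \label{gauss}
\end{equation}

\subsection{Upper bound on the backreaction}

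The kernel $|s|-\delta/2$ has zero integral, so the first term on the right of (\ref{gauss}) nearly cancels in a longer average. We divide by $V_\Sigma(t)$ and apply $[\,\cdot\,]_\tau$. The resulting weight has Lipschitz constant $O(\tau^{-2})$. By (\ref{final}), $A_K$ and $\cE$ integrate to $O(\tau\eps^2)$ over the interval of length $4\tau$ involved.

The first term on the right thus contributes $O(\eps^2\delta/\tau)$. Replacing $[\Phi]_\delta$ by $\Phi$ costs the same, since $|\Phi|\lesssim\eps^2$. With $\eps\le1/\tau$ and $\delta=\tau^{1/3}$,
\begin{equation}
\left[\frac{\Phi+4\pi GM-\Lambda V_\Sigma}{V_\Sigma}\right]_\tau\le C\eps^2\left(\frac\delta\tau+\frac1\delta+\sqrt{\frac\delta\tau}\right)\le3C\eps^2\tau^{-1/3}.\n
\end{equation}
Together with (\ref{QN}) and (\ref{T1b}), this proves Theorem 2.

To see its meaning, we restore $L$ and write $v=H(t)X+v_{\rm p}$, with $|H|\le b/T$ and peculiar velocity $|v_{\rm p}|\le\kappa L/T$, $\kappa\le1$. The Hubble flow drops out of $Q_{\rm N}$~\cite{BE}, so $|Q_{\rm N}|\lesssim\kappa/T^2$. From (\ref{b1}),
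\begin{equation}
3\left[\frac{\ddot a_D}{a_D}\right]_\tau\le\Lambda-4\pi G\,[\langle\rho\rangle_D]_\tau+\frac C{T^2}\left[\kappa+\left(\frac L\tau\right)^{1/3}\right].\n
\end{equation}
Take $\Lambda=0$, a mean density of order $1/(GT^2)$, and $\kappa$ and $L/\tau$ small. Then \emph{no regular interior, however inhomogeneous, can make the domain accelerate on average}.

\section{Perturbative limit and exact solutions} \label{sec:examples}

\subsection{Second order}

As a consistency check, we evaluate the surface term for the leading growing mode of~\cite{LS}, whose spatial function we denote by $\mathcal C$. At this order the spatial metric is a Euclidean metric in Lagrangian coordinates, with
\begin{equation}
X=a(t)\left({\bf x}+\tfrac12t^{2/3}\nabla\mathcal C+{\bf s}^{(2)}\right),\qquad
\nabla\cdot{\bf s}^{(2)}=-\tfrac3{56}t^{4/3}\Pi .\n
\end{equation}
Here $\Pi\equiv(\Delta\mathcal C)^2-\partial^i\partial_j\mathcal C\,\partial^j\partial_i\mathcal C$, and ${\bf s}^{(2)}$ is the standard second order displacement~\cite{Bouchet}. With $\langle\cdot\rangle_1$ the coordinate average,
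\begin{align}
V_\Sigma&\propto t^2\left(1+\tfrac12t^{2/3}\langle\Delta\mathcal C\rangle_1+\tfrac1{14}t^{4/3}\langle\Pi\rangle_1\right),\n\\
3H_\Sigma&=\frac2t+\frac{\langle\Delta\mathcal C\rangle_1}{3t^{1/3}}+\frac{t^{1/3}}{42}\left(4\langle\Pi\rangle_1-7\langle\Delta\mathcal C\rangle_1^2\right).\n
\end{align}
This is the averaged expansion rate of Li and Schwarz. Their result is thus the beginning of the series for $3H_\Sigma$.

\subsection{Swiss cheese with arbitrary holes}

Let $D$ be matched to an FLRW dust model along a small comoving sphere of areal radius $ar_b$, with continuous metric, extrinsic curvature and dust velocity. Then $X$ is a round sphere, and $k=k_0(1-k_{\rm F}r_b^2)^{1/2}$, where $k_{\rm F}$ is the background curvature constant.

Let $T$ be no longer than the time scales of the background, and let $I$ have length $T$. Conditions (B1)--(B3) then hold with a universal $b$, and $L$ is the largest value of $ar_b$. For every interior satisfying (A),
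\begin{equation}
V_D=\frac{4\pi}3a^3r_b^3\left[1+O(\eps^2)\right],\qquad[H_D-\dot a/a]_\tau=O(\eps^2/\tau).\n
\end{equation}
This extends the Swiss cheese theorem of~\cite{LRS} from Szekeres holes to all irrotational dust holes. Within the Szekeres class that theorem is stronger in two respects: it needs no time average, and no regularity to the future. The Tardis solutions of~\cite{LRS}, whose volume is much larger, contain surface layers and so violate (A).

\subsection{The bulk term}

Volume integrals already occur among the subleading second order terms~\cite{KMNR,LS}. We now show with exact solutions that no surface functional can remove them.

Choose a nonzero smooth function $\psi$ with compact support in $(0,1)$ and $\int_0^1s^2\psi\,\dd s=0$. Set $q(r)=\gamma r_b^2\,\psi(r/r_b)$, with $\gamma$ small and fixed and $r_b\le1$. Consider the Lema\^{i}tre-Tolman-Bondi metric with $\Lambda=0$,
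\begin{equation}
\dd s^2=-\dd t^2+(1+q)^2r_A'^2\,\dd r^2+r_A^2\,\dd\Omega^2,\qquad r_A=r\,a(t,r),\n
\end{equation}
where the prime is $\partial_r$ and
\begin{equation}
\dot a^2=\frac4{9a}-k_{\rm F}(r),\qquad a(0,r)=0,\qquad k_{\rm F}=\frac{1-(1+q)^{-2}}{r^2}.\n
\end{equation}
Both $k_{\rm F}$ and $rk_{\rm F}'$ are $O(\gamma)$, uniformly in $r_b$. (In this subsection, constants may depend on $\psi$.) For small $\gamma$ there is thus no shell crossing at $0<t\le2$, and
\begin{equation}
a=t^{2/3}\left[1-\frac9{10}\frac q{r^2}\,t^{2/3}+O(\gamma^2)\right].\n
\end{equation}

Near $r=r_b$ the solution is exactly Einstein-de Sitter at all times. The rest mass inside is proportional to $\int_0^{r_b}r^2(1+q)\,\dd r$, so it too has exactly the Einstein-de Sitter value. Our assumptions hold with $I=[1,3/2]$, $T=1/2$, $L=2r_b$ and a universal $b$. Nevertheless,
\begin{equation}
V_D-V_\Sigma=-\frac{4\pi}3\int_0^{r_b}r_A^3\,q'\,\dd r=-\frac{9\pi}5\gamma^2r_b^5\,t^{8/3}\left[\int_0^1\psi^2\dd s+O(\gamma)\right].\n
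\end{equation}
The expansion can be differentiated in time. Equation (\ref{b2}) then gives
\begin{equation}
\langle Q\rangle_D+\langle R\rangle_D=\frac{6\gamma^2r_b^2}{t^{4/3}}\left[\int_0^1\psi^2\dd s+O(\gamma)\right],\n
\end{equation}
whereas $Q_\Sigma=R_\Sigma=0$.

This solution and the homogeneous one have the same mass and agree in a neighborhood of the boundary for all times. Yet their volumes differ at relative order $\eps^2$. \emph{No functional of the boundary data and the mass can therefore determine $V_D$ to better than the order in (\ref{T1a}).} For $\tau\sim T$, the same holds for the time averages of $H_D$ and of $\langle Q\rangle_D+\langle R\rangle_D$ in (\ref{T1b}).

\section{Conclusions and Discussions} \label{sec:concl}

For domains satisfying (B1)--(B3), the surface-term property found by Li and Schwarz survives in the nonlinear Einstein equations. It holds as a statement about the leading behavior on scales small compared with the lifetime of the flow. The remainder is a bulk term of relative order $(L/T)^2$, and in general it does not vanish.

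The weakness of the interior field is a conclusion here. A flow that avoids caustics has little time-integrated shear and density on every worldline. Through the evolution equation, this limits the spatial Ricci tensor on average. Surface terms themselves can still be large, as in Newtonian cosmology, but by Theorem 2 relativistic effects cannot raise the time-averaged backreaction appreciably above its Newtonian value.

The results have definite limits. They say nothing about domains as large as the horizon or about the era after shell crossing, which the real Universe has entered on small scales. They require a boundary of positive mean curvature, whereas the second order result of~\cite{LS} holds for any shape. The mass $M$ enters as one additional number, and we have not treated the effective speed of sound. We have not evaluated the constants, nor shown that the instantaneous bound on $H_D$ or the exponent $1/3$ in (\ref{T2}) is optimal. The most important next step would be an extension to matter with velocity dispersion, where the worldline bound (\ref{world}) is no longer available.

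\end{document}
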